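\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}
\title[Psc $4$-manifolds and modular symbols]{Positive scalar curvature $4$-manifolds and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Z/p$-actions on closed $4$-manifolds preserving a metric which has scalar curvature at least $1$ and is almost Euclidean below a fixed scale. For all large primes $p$, we classify these actions up to equivariant bordism: they are the sums of free actions and linear actions on $\pm\CP$. The complete obstruction is a modular symbol for $\Gamma_1(p)$. It lies in a group of rank $(p^2-1)/24$, of which the Dirac and signature operators detect a part of rank at most $p-1$. As a consequence, we find all bordism relations among lens spaces in this class of metrics. We also show by example that the hypothesis on the scale cannot be removed.
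\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

Which manifolds of positive scalar curvature (psc) are boundaries of psc manifolds? Kazaras \cite{Ka} proved that every closed oriented psc $3$-manifold is such a boundary. More generally, he showed that the psc-bordism group $\Omega_3^{SO,+}(X)$ vanishes when $X$ is a finite graph. When $X$ is the classifying space of a finite group, the question becomes one about group actions: which fixed point data occur for isometric actions on psc $4$-manifolds?

Finite groups are a basic case. Bamler-Li-Mantoulidis \cite{BLM} ask whether all psc $4$-manifolds are built from orbifolds with finite fundamental group. The recent general obstructions \cite{OA,MWXYZ} lie in rational group homology or in the classifying space for proper actions, so they add nothing to index theory for finite groups. For spin manifolds one has the eta invariants of Botvinnik-Gilkey \cite{BG}, and there are existence theorems for invariant metrics in \cite{BB,Ha,Wi}. In this paper we solve a quantitative form of the bordism problem for cyclic groups of large prime order. The answer is governed by the modular curve $X_1(p)$.

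Throughout, $p\geq5$ is prime and $G=\Z/p$. A \emph{$G$-manifold} is a compact oriented smooth manifold with an orientation-preserving $G$-action which fixes no component pointwise. Metrics on $G$-manifolds are always invariant. We write $\C_a$ for the representation in which the generator acts by $e^{2\pi ia/p}$.

Call a Riemannian $4$-manifold \emph{$\rho$-Euclidean} if each smooth domain $\Omega$ contained in a ball of radius $\rho$ satisfies
\[
\vol(\partial\Omega)^4\geq(1-\delta_0)\,c_4\,\vol(\Omega)^3 .
\]
Here $c_4$ is the Euclidean isoperimetric constant and $\delta_0>0$ is the universal constant of Proposition \ref{p:smooth}. The condition involves no derivatives of the metric. It holds for some $\rho=\rho(\Lambda)$ whenever $\mathrm{Ric}\geq-\Lambda$ and $\mathrm{inj}\geq1/\Lambda$, by \cite{AC}. We assume no bound on diameter, volume or Betti numbers.

To describe the obstruction, let $\cM_p$ be the abelian group with generators $[a,b]$, where $a,b\in\Z/p$ are non-zero, and relations
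\begin{align}
&[a,b]=[b,a]=-[-a,b],\label{e:M1}\\
&[a,b]+[b,c]+[c,a]=0\quad\text{if }a+b+c=0.\label{e:M2}
\end{align}
The fixed set of a closed $4$-dimensional $G$-manifold $M$ consists of isolated points $x$ and orientable surfaces $F$. Write $T_xM\cong\C_{a_x}\oplus\C_{b_x}$ as an oriented representation, and let $\pm c_F$ be the weight of the normal bundle of $F$. The \emph{symbol} of $M$ is
\[
s(M)=\sum_x[a_x,b_x]-\sum_F(F\cdot F)\,[c_F,c_F]\in\cM_p .
\]

\begin{theoremA}
There is $\rho_0>0$ with the following property. For each $\rho\in(0,\rho_0]$ there is $p_0(\rho)$ so that, for all primes $p\geq p_0(\rho)$ and all closed $4$-dimensional $G$-manifolds $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is equivariantly bordant to a $G$-manifold with a $\rho$-Euclidean metric of scalar curvature $R\geq1$;
\item $s(M)=0$;
\item $M$ is equivariantly bordant to a disjoint union of linear actions on $\pm\CP$ and copies of $G\times(\pm\CP)$.
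\end{enumerate}
\end{theoremA}

The substance of Theorem A is the implication (1)$\Rightarrow$(2). Every $G$-manifold becomes $\rho$-Euclidean after rescaling, so the obstruction comes from the scalar curvature. Equivalently, there are numbers $\varepsilon(p)\to0$ such that $\rho^2\min R\leq\varepsilon(p)$ for every $\rho$-Euclidean metric on every $G$-manifold with non-zero symbol.

The group $\cM_p$ has rank $(p^2-1)/24$. All but $(p-3)/2$ of this rank is accounted for by the weight $2$ cusp forms for $\Gamma_1(p)$, see Section \ref{s:symbols}. Our first application identifies $\cM_p$ with a bordism group of lens spaces. Let $S(a,b)$ be the round unit sphere in $\C_a\oplus\C_b$. A metric which is a product near the boundary is called $\rho$-Euclidean if this holds after attaching half-infinite cylinders.

\begin{corA}
Let $\rho\leq\rho_0$ and $p\geq p_0(\rho)$, and let $a_i,b_i\in\Z/p$ be non-zero. Then $\bigsqcup_iS(a_i,b_i)$ bounds a free $G$-manifold with a $\rho$-Euclidean metric which has $R\geq1$ and is a product near the boundary, if and only if $\sum_i[a_i,b_i]=0$ in $\cM_p$.
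\end{corA}

\noindent Our second application shows that the obstruction is not a consequence of the index theorems for the Dirac and signature operators.

\begin{corB}
For every prime $p>23$ there is a $G$-action with isolated fixed points on a connected sum $M$ of copies of $S^2\times S^2$ such that
\begin{enumerate}
\item the equivariant Dirac index and the equivariant signature of $M$ vanish;
\item if $p\geq p_0(\rho)$, no non-zero multiple of $M$ is equivariantly bordant to a $\rho$-Euclidean $G$-manifold with $R\geq1$.
\end{enumerate}
\end{corB}

The topological half of the proof of Theorem A is the next result, which makes no positivity assumption.

\begin{theoremB}
For each $\Lambda$ there is $p_1(\Lambda)$ with the following property. Let $p\geq p_1(\Lambda)$ and let $M$ be a closed Riemannian $G$-manifold of dimension $4$ with $|\mathrm{sec}|\leq\Lambda$ and $\mathrm{inj}\geq1/\Lambda$. If every orbit has diameter at most $\Lambda$, then $s(M)=0$.
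\end{theoremB}

One might suspect that the $\rho$-Euclidean hypothesis in Theorem A is only technical. In fact the theorem is false without it.

\begin{theoremC}
For every prime $p\geq5$ there is a closed $4$-dimensional $G$-manifold with an invariant psc metric whose symbol has infinite order.
\end{theoremC}

Let us compare these results with earlier work. Kontsevich-Pestun-Tschinkel \cite{KPT} introduced symbols of this kind as equivariant birational invariants of algebraic varieties, and discovered their relation to Manin's modular symbols \cite{Man}. Our $s(M)$ is an oriented variant of their invariant, and the new point is that scalar curvature controls it. Hambleton-Lee \cite{HL} and Hambleton-Tanase \cite{HT} used Yang-Mills theory to show that odd order cyclic actions on simply connected \emph{definite} $4$-manifolds have the fixed point data of sums of linear actions. Theorem A reaches a conclusion of this type for arbitrary intersection forms and fundamental groups.

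\subsection{Structure of the paper and further discussion}
Section \ref{s:back} collects what we need about symbols, torus actions and families of bounded geometry. Theorems B and A are proven in Sections \ref{s:B} and \ref{s:A}, the corollaries in Section \ref{s:cors}, and Theorem C in Section \ref{s:C}. The minimization problem used in Section \ref{s:A} is treated in the Appendix.

Here is an outline of the proof of Theorem A. On a manifold of bounded size, an isometry of large prime order lies in a torus action, and torus actions have zero symbol. If only the orbits have bounded size, we cut the manifold into bounded closed pieces by equivariant surgeries. The cross-sections we meet also carry torus actions, which is why they can be filled in. This proves Theorem B. In general, we use a $\mu$-bubble to separate the small orbits from the large ones. Scalar curvature forces each component of this hypersurface to be $S^2\times S^1$, with $G$ rotating the circle. We discard the large orbits and cap off with free actions on $B^3\times S^1$, which leaves the symbol unchanged.

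The use of local torus actions is in the spirit of Cheeger-Gromov \cite{CG}. The $\mu$-bubble arguments follow Schoen-Yau \cite{SY}, Gromov \cite{Gr} and Chodosh-Li \cite{CL}. The strategy of cutting along a psc hypersurface and capping it off is that of \cite{Ka}.

We do not compute the unrestricted group $\Omega_3^{SO,+}(BG)$, and we make no progress on the groups $\Omega_n^{SO,+}$ for $n\geq4$. The proof of Corollary A gives a homomorphism $\cM_p\to\Omega_3^{SO,+}(BG)$, and we do not know whether the rank of its image grows like $p^2$. Our argument uses compactness and gives no explicit value of $p_0(\rho)$.

\section{Background}\label{s:back}

\subsection{Symbols and equivariant bordism}\label{s:symbols}
Let $\cA_p$ be the group generated by the $[a,b]$ subject only to \eqref{e:M1}. It is free abelian on the $[a,b]$ with $1\leq a\leq b\leq(p-1)/2$, so its rank is $(p^2-1)/8$. Up to order and overall sign, there are $(p-1)(p-5)/12$ triples in \eqref{e:M2} with distinct entries and $(p-1)/2$ with a repeated entry. Hence
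\begin{equation}\label{e:rank}
\mathrm{rank}\,\cM_p\geq\frac{p^2-1}{8}-\frac{p^2-1}{12}=\frac{p^2-1}{24}.
\end{equation}

Our proofs use only \eqref{e:rank}, but let us explain the connection with cusp forms. By \cite{Man}, the non-zero pairs $\pm(a,b)$ modulo $p$ label the oriented edges of the Farey triangulation of $X_1(p)$. The reverse of $(a,b)$ is $(b,-a)$, the triangles have the boundaries \eqref{e:M2}, and complex conjugation sends $(a,b)$ to $(-a,b)$. The edges with $ab\neq0$ span the surface $K$ obtained by deleting the open stars of the $(p-1)/2$ cusps of width one. Conjugation fixes the vertices of $K$ and reverses each boundary circle. Therefore $\cM_p\otimes\Q$ is the $(-1)$-eigenspace $H_1(K;\Q)^-$, and there is an exact sequence
\[
0\to\Q^{(p-3)/2}\to\cM_p\otimes\Q\to H_1(X_1(p);\Q)^-\to0 .
\]
The last term has dimension $(p-5)(p-7)/24$, and its complexification is dual to the space of weight $2$ cusp forms. In particular, \eqref{e:rank} is an equality.

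\begin{prop}\label{p:bordism}
The symbol is an invariant of equivariant bordism. Conditions (2) and (3) of Theorem A are equivalent for every $p$.
\end{prop}
\begin{proof}
By the Conner-Floyd exact sequence \cite{CF}, the bordism class of the fixed set with its normal representation is an equivariant bordism invariant. Moreover, it vanishes exactly when the action is bordant to a free one. In dimension $4$ this class lies in
\[
\cA_p\oplus\bigoplus_{\pm c}\Omega^{SO}_2(BU(1)),
\]
and each summand $\Omega^{SO}_2(BU(1))\cong\Z$ is detected by self-intersection.

A linear action on $\CP$ with isolated fixed points has fixed point data $[a,-c]+[b,-a]+[c,-b]$ with $a+b+c=0$. Any other non-trivial linear action has one isolated fixed point $[c,c]$ and a fixed line with normal weight $\pm c$ and self-intersection $1$. So the quotient of the group above by the data of linear actions is $\cM_p$, and the class of $M$ in this quotient is $s(M)$. Finally, the bordism group of free actions is $\Omega_4^{SO}(BG)\cong\Z$, generated by $G\times\CP$.
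\end{proof}

\subsection{Torus actions}
The three lemmas in this subsection are essentially classical, see \cite{Or,Fi,Ja}. We will repeatedly use that an element of finite order in a torus lies in a circle subgroup. For circle actions, $\C_m$ denotes the representation of weight $m\in\Z$.

\begin{lemma}\label{l:circle}
Let $X$ be a closed connected $4$-dimensional $G$-manifold. If the action extends to a torus action, then $s(X)=0$.
\end{lemma}
\begin{proof}
We may assume that $G$ is a subgroup of a circle acting effectively. The two circle weights at an isolated fixed point are then coprime. Suppose the largest absolute value $m$ of such a weight is at least $2$, and let $x$ have weights $(m,n)$.

Let $S$ be the component through $x$ of the fixed set of $\Z/m$. A finite isotropy group acts on its $3$-dimensional slice by rotations about a single axis. Hence the isotropy group is constant on $S$ away from the fixed points of the circle, and $S$ is a sphere with exactly one other fixed point $x'$. The weights at $x'$ are $(-m,n')$ with $n'\equiv n$ modulo $m$ and $0<|n|,|n'|<m$.

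If $n'=n$, we remove $x$ and $x'$ by an equivariant $0$-surgery. Otherwise, after possibly reversing the orientation of $X$, we have $0<n<m$ and $n'=n-m$. The linear action on $\CP$ with homogeneous weights $(0,m,n)$ has fixed points with weights
\[
(m,n),\qquad(-m,n-m),\qquad(-n,m-n).
\]
Join $-\CP$ to $X$ by $0$-surgeries at the first two of these. In both cases $s(X)$ is unchanged by Proposition \ref{p:bordism}, and fewer fixed points have a weight $\pm m$. By induction, we may assume that all non-zero weights at fixed points of the circle are $\pm1$.

Now each component of the fixed set of $G$ is either fixed by the circle or is a surface on which the circle has no fixed point. A surface of the second kind has self-intersection zero, by the localization formula \cite{AB} for its normal bundle. Suppose the weight one representation of the circle restricts to $\C_c$ on $G$. Then
\[
s(X)=\Big(\sum_x\epsilon_x-\sum_FF\cdot F\Big)[c,c],
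\]
where the sums run over the fixed set of the circle and $\epsilon_x=\pm1$ is the product of the weights at $x$. The coefficient vanishes by the localization formula for $\int_X1=0$.
\end{proof}

\begin{lemma}\label{l:bound}
Let $N$ be a closed connected oriented manifold of dimension $1$, $2$ or $3$ with a non-trivial action of a torus $T$. Then $N$ bounds a compact connected oriented $T$-manifold.
\end{lemma}
\begin{proof}
We may assume the action is effective. In dimensions $1$ and $2$, the manifold is $S^1$, $S^2$ or $T^2$ with a linear action, and bounds $B^2$, $B^3$ or $S^1\times B^2$. Let $\dim N=3$. If $\dim T=3$, or if $\dim T=2$ and $N/T$ is a circle, then $N=T^3$ with an action by translations, and it bounds $T^2\times B^2$.

In the remaining case with $\dim T=2$, the orbit space is an interval. Then $N$ is obtained from $[0,1]\times T^2$ by collapsing, at the two ends, the circles given by primitive vectors $w,w'\in\Z^2$. Choose primitive vectors $w=w_0,\dots,w_k=\pm w'$ such that consecutive ones form a basis. Take a half-disc with diameter $[0,1]$ and divide its curved side into $k+1$ arcs, with corners between them. Multiply by $T^2$ and collapse $w_j$ over the $j$-th arc. The result has boundary $N$.

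Finally let $T=S^1$. An exceptional orbit of order $m$ has a neighborhood $S(\C_m)\times B(\C_n)$ with $0<n<m$. Attaching the handle $B(\C_m)\times B(\C_n)$ replaces it by an orbit of order $n$. The same handle with $(m,n)=(0,1)$ removes a fixed circle. So $N$ is bordant to a principal circle bundle, which bounds its disc bundle.
\end{proof}

\begin{lemma}\label{l:S2S1}
Let $Y$ be a closed connected oriented $3$-manifold which admits a psc metric and has $b_1(Y)>0$. Suppose a torus $T$ acts effectively on $Y$ and contains a subgroup of order $p$ acting freely. Then $Y$ is the boundary of a $T$-action on $B^3\times S^1$ in which every such subgroup acts freely.
\end{lemma}
\begin{proof}
A circle containing the subgroup has no fixed points, so it defines a Seifert fibration over an oriented orbifold. A psc $3$-manifold is not aspherical \cite{GL83}, so the base has genus zero. Since $b_1(Y)>0$, the Euler number vanishes. The circle action is therefore the suspension of an orientation-preserving periodic map of a closed surface \cite{Or}. This surface must be $S^2$, and the map is conjugate to a rotation.

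So $Y=S^2\times S^1$, and the circle lies in the standard torus $SO(2)\times SO(2)$. If $T$ is larger than this circle, then $\dim T=2$ and $w=\pm w'$ in the notation of the previous proof, so $T$ is itself the standard torus. In either case the action extends over $B^3\times S^1$. An element with no fixed point on $S^2\times S^1$ rotates the second factor non-trivially, so it has no fixed point on $B^3\times S^1$.
\end{proof}

\subsection{Bounded families}
We work with families of Riemannian $G$-manifolds in which the prime $p$ varies. A bound is \emph{uniform} if it is independent of the member of the family. A statement holds \emph{for large $p$} if it holds for all members whose prime exceeds a uniform constant.

A family has \emph{bounded geometry} if the injectivity radii have a uniform positive lower bound and each $|\nabla^k\mathrm{Rm}|$ has a uniform upper bound. For manifolds with boundary, we require product collars of uniform width and apply this condition to the doubles. The family is \emph{bounded} if the volumes are uniformly bounded as well. By Cheeger-Gromov compactness, a bounded family of closed manifolds is given, up to isometry, by $C^\infty$-precompact sets of metrics on finitely many manifolds.

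\begin{prop}\label{p:smooth}
There is a universal $\delta_0>0$ so that, for each $\rho>0$, the closed $\rho$-Euclidean $4$-dimensional $G$-manifolds with $R\geq1$ carry new invariant metrics with $R\geq1$ which form a family of bounded geometry.
\end{prop}
\begin{proof}
Take $\delta_0$ from Perelman's pseudolocality theorem \cite[Theorem 10.1, Corollary 10.2]{Pe}, and apply that theorem at every point. It gives universal constants $\epsilon,c,C>0$ such that the Ricci flow exists for $t\leq(\epsilon\rho)^2$ and satisfies $|\mathrm{Rm}|\leq C/t$ and $\vol B(x,\sqrt t)\geq ct^2$. By Shi's estimates, the metrics at time $(\epsilon\rho)^2$ have bounded geometry. The flow preserves isometries and the inequality $R\geq1$.
\end{proof}

\begin{lemma}\label{l:torus}
Given a bounded family of closed $G$-manifolds, there are finitely many closed manifolds $N_j$, each with an effective action of a torus $T_j$ and a $C^\infty$-precompact set $\mathcal{K}_j$ of metrics, with the following property. For large $p$, each member is equivariantly isometric to some $(N_j,g)$, where $g\in\mathcal{K}_j$ and $G$ acts through a subgroup of $T_j$.
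\end{lemma}
\begin{proof}
We may assume that the metrics lie in a compact set of metrics on one manifold. By Ebin's slice theorem \cite{Eb}, each metric $g_0$ has a neighborhood with a continuous map $g\mapsto\phi_g$ to the diffeomorphism group such that $\mathrm{Isom}(\phi_g^*g)\subset\mathrm{Isom}(g_0)$. Our compact set is a finite union of compact subsets of such neighborhoods. Once $p$ exceeds the number of components of the compact Lie group $\mathrm{Isom}(g_0)$, an element of order $p$ lies in the identity component. It is then conjugate within this compact group to an element of a fixed maximal torus.
\end{proof}

\begin{lemma}\label{l:fill}
For large $p$, the members of a bounded family of closed $G$-manifolds of dimension $1$, $2$ or $3$ are the boundaries of a bounded family of $G$-manifolds.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:torus}, keeping only those $N_j$ which occur. The torus $T_j$ acts non-trivially on each component of $N_j$ because $G$ does. Lemma \ref{l:bound} gives a $T_j$-manifold $W_j$ without closed components and with boundary $N_j$. Fix a $T_j$-invariant collar and a $T_j$-invariant metric $g_j$ on $W_j$. A $G$-invariant metric $g\in\mathcal{K}_j$ extends to $W_j$ as
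\begin{equation}\label{e:interp}
\eta(t)(dt^2+g)+(1-\eta(t))g_j,
\end{equation}
where $\eta$ is a fixed cutoff in the collar coordinate. These extensions are $G$-invariant and form a precompact set.
\end{proof}

\section{Proof of Theorem B}\label{s:B}

Consider a family of closed $4$-dimensional $G$-manifolds of bounded geometry. We say it has \emph{order $d$} if each member has a finite partition of unity $(f_i)_{i\in I}$ by $G$-invariant functions such that
\begin{enumerate}
\item the Lipschitz constants of the $f_i$ are uniformly bounded;
\item the volumes of the sets $\{f_i>0\}$ are uniformly bounded;
\item at each point, at most $d+1$ of the $f_i$ are positive.
\end{enumerate}
The size of $I$ need not be bounded. The main step is to lower the order by surgery.

\begin{prop}\label{p:order}
Suppose a family has order $d\geq1$. For large $p$, its members are equivariantly bordant to the members of a family of order $d-1$.
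\end{prop}
\begin{proof}
We first make the partition smooth. Replace $f_i$ by $\max(f_i-\frac1{2(d+1)},0)$, and note that these functions have sum at least $1/2$. Mollify them at a small uniform scale, using a kernel defined by the distance function, and divide by their sum. The new functions, still denoted $f_i$, are invariant, satisfy (1)--(3), and have uniform $C^k$ bounds for each $k$. A neighborhood of uniform size of each new support lies in the old set $\{f_i>0\}$. Hence each new support is covered by a uniformly bounded number of normal coordinate balls of uniform radius.

For $\sigma\subset I$ with $d+1$ elements, let $U_\sigma$ be the set where $f_i>0$ for all $i\in\sigma$. These sets are disjoint, and $f=(f_i)$ maps $U_\sigma$ properly to the interior of the $d$-simplex $\Delta_\sigma$. We claim that there is a uniform $\delta>0$ with the following property: the concentric simplex of half the size contains a closed $\delta$-ball $D_\sigma$ over which $df$ is surjective, with a right inverse of norm at most $1/\delta$.

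Indeed, in coordinates the map $(f_i)_{i\in\sigma}$ is given on $U_\sigma$ by boundedly many maps from a closed $4$-ball to $\R^d$, taken from a $C^\infty$-precompact set. If no uniform $\delta$ existed, we could pass to a convergent sequence of counterexamples. By Sard's theorem, the limit maps have a common closed ball of regular values in the required region. This ball would also serve for the maps far along the sequence, a contradiction.

Let $N_\sigma$ be the preimage of the center of $D_\sigma$. By the implicit function theorem, the closed oriented manifolds $N_\sigma$ form a bounded family. Lifting radial segments horizontally gives an equivariant diffeomorphism
\begin{equation}\label{e:prod}
f^{-1}(D_\sigma)\cong N_\sigma\times D_\sigma,
\end{equation}
where $G$ acts trivially on $D_\sigma$. This map and its inverse have uniform $C^k$ bounds. No component of $N_\sigma$ is fixed pointwise, since otherwise $G$ would fix an open subset of $M$, and hence a component of $M$.

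If $d\geq5$, then $N_\sigma$ is empty. If $d=4$, then $N_\sigma$ is a free $G$-set of bounded cardinality, so it is empty for large $p$. If $d\leq3$, Lemma \ref{l:fill} gives $N_\sigma=\partial W_\sigma$ for large $p$, with the $W_\sigma$ in a bounded family. Take $W_\sigma$ empty whenever $N_\sigma$ is empty.

Let $D'_\sigma\subset D_\sigma$ be the concentric ball of radius $\delta/2$. For every $\sigma$, replace $N_\sigma\times D'_\sigma$ by $W_\sigma\times\partial D'_\sigma$. The resulting closed $G$-manifold $M'$ is equivariantly bordant to $M$ through
\[
(M\times[0,1])\cup\bigsqcup_\sigma(W_\sigma\times D'_\sigma).
\]
Give the new pieces the product metrics and interpolate over $N_\sigma\times(D_\sigma\setminus D'_\sigma)$. By the uniform bounds on \eqref{e:prod}, the manifolds $M'$ have bounded geometry.

It remains to find a partition of unity $f'$ on $M'$. Let $\pi_\sigma$ be the radial projection from the center of $D_\sigma$ onto $\partial\Delta_\sigma$. Set $f'=\pi_\sigma\circ f$ on the remaining part of $U_\sigma$, set $f'(w,y)=\pi_\sigma(y)$ on $W_\sigma\times\partial D'_\sigma$, and set $f'=f$ elsewhere. Outside the interior of $D'_\sigma$ the map $\pi_\sigma$ is uniformly Lipschitz, and it is the identity on $\partial\Delta_\sigma$. So $f'$ is an invariant partition of unity satisfying (1), and at most $d$ of its functions are positive at any point.

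Finally, $\{f'_i>0\}$ lies in the union of the remaining part of $\{f_i>0\}$ and the new pieces with $i\in\sigma$. For each non-empty piece, $f^{-1}(D_\sigma)$ occupies a definite volume in $\{f_i>0\}$. So the number of these pieces is uniformly bounded, and (2) follows.
\end{proof}

\noindent{\bf Proof of Theorem B:}
Run the Ricci flow for a short time depending on $\Lambda$. This changes distances by a bounded factor, so we obtain a family of bounded geometry with uniformly bounded orbit diameters.

Choose a maximal collection of orbits $Gx_i$ at mutual distances at least $1$. Normalize the functions $\max(2-d(\cdot,Gx_i),0)$ to a partition of unity. Each is supported in a ball of uniformly bounded radius. The orbits which meet a ball $B(x,2)$ give a $1$-separated subset of it, so their number is uniformly bounded. Hence the family has order $d$ for some $d$.

Apply Proposition \ref{p:order} $d$ times. For large $p$, each $M$ is equivariantly bordant to a member $M'$ of a family of order $0$. In such a family the $f_i$ are locally constant, so the components of the manifolds $M'$ have uniformly bounded volume. Only the invariant components contain fixed points. By Lemmas \ref{l:torus} and \ref{l:circle}, each of these has zero symbol for large $p$. Thus $s(M)=s(M')=0$. \qed

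\section{Proof of Theorem A}\label{s:A}

We will use the following form of the $\mu$-bubble method. Its proof is given in the Appendix. Set $L=32$.

\begin{lemma}\label{l:bubble}
Let $(N,g)$ be a closed connected oriented manifold of dimension $3$ or $4$. Let $u>0$ be a smooth function such that $g+u^2d\theta^2$ has scalar curvature at least $\kappa$ on $N\times S^1$. Let $A_0,A_1\subset N$ be non-empty closed sets at distance at least $L$. Then there is a smooth compact domain $\Omega$, containing $A_0$ in its interior and disjoint from $A_1$, and a smooth function $v>0$ on $\Sigma=\partial\Omega$, with the following properties.
\begin{enumerate}
\item The metric $g|_\Sigma+u^2d\theta_1^2+v^2d\theta_2^2$ on $\Sigma\times T^2$ has scalar curvature at least $\kappa-\frac14$.
\item If $G$ preserves $g$, $u$, $A_0$ and $A_1$, then $\Omega$ and $v$ can be chosen invariant.
\item Suppose also that $N$ ranges over a family of bounded geometry and that all derivatives of $\log u$ of positive order are uniformly bounded. Then the second fundamental form of $\Sigma$ and its derivatives are uniformly bounded, $\Sigma$ has an embedded tubular neighborhood of uniform width, and all derivatives of $\log v$ of positive order are uniformly bounded.
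\end{enumerate}
\end{lemma}

\noindent We also need an observation about orbits of large prime order.

\begin{lemma}\label{l:orbit}
In a family of bounded geometry, let $Z$ be an invariant subset whose orbits have uniformly bounded diameter. Suppose there is a uniform $\epsilon>0$ such that points of $Z$ at distance less than $\epsilon$ are joined in $Z$ by a path of length at most $1$. Then, for large $p$, each component of $Z$ is invariant, and the orbits have uniformly bounded diameter in the path metric of $Z$.
\end{lemma}
\begin{proof}
An orbit is covered by a uniformly bounded number $k$ of sets of diameter less than $\epsilon$. If $p>k$, some $\gamma\neq1$ moves a point of the orbit by less than $\epsilon$. Since $G$ is abelian, $\gamma$ moves every point of the orbit by the same amount. Since $\gamma$ generates $G$, any two points of the orbit are joined by a chain in the orbit with steps shorter than $\epsilon$. A shortest such chain has at most two points in each of the $k$ sets, so it yields a path in $Z$ of length at most $2k$.
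\end{proof}

\noindent{\bf Proof of Theorem A:}
Proposition \ref{p:bordism} gives (2)$\Leftrightarrow$(3). The Fubini-Study metric gives (3)$\Rightarrow$(1) if $\rho_0$ is small. For (1)$\Rightarrow$(2), by Propositions \ref{p:bordism} and \ref{p:smooth}, it suffices to show that $s(M)=0$ for large $p$ in a family of closed $G$-manifolds of bounded geometry with $R\geq1$. We may assume that $M$ is connected and has a fixed point.

The function $r(x)=\diam(Gx)$ is invariant and $2$-Lipschitz, so the sets
\[
A_0=\{r\leq2L\},\qquad A_1=\{r\geq4L\}
\]
are at distance at least $L$. If $A_1$ is empty, Theorem B applies. Otherwise, Lemma \ref{l:bubble} with $u=1$ gives an invariant domain $\Omega$ containing the fixed set. Writing $Y=\partial\Omega$, we have
\begin{equation}\label{e:r}
r<4L\ \text{ on }\Omega,\qquad r>2L\ \text{ on }Y.
\end{equation}
In particular $G$ acts freely on $Y$. The metric $g|_Y+v^2d\theta^2$ has scalar curvature $R_Y-2v^{-1}\Delta v\geq\frac34$. Thus $-2\Delta+R_Y$ is a positive operator, the conformal Laplacian $-8\Delta+R_Y$ is positive too, and $Y$ admits a psc metric.

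By Lemma \ref{l:bubble}(3), Lemma \ref{l:orbit} applies to both $\Omega$ and $Y$. So for large $p$ each component $Y_0$ of $Y$ is invariant, and orbits have uniformly bounded diameter in the path metrics of $\Omega$ and $Y_0$. In the next two claims, distances are measured within $Y_0$.

Both claims apply Lemma \ref{l:bubble} inside $Y_0$, with weight $v$ and $\kappa=\frac34$. For any component $S$ of a surface obtained in this way, $S\times T^2$ has a warped metric with $R\geq\frac12$. By \cite{SY}, it has no degree one map to $T^4$, so $S$ is a sphere. Removing small discs about two points of $S$ produces a band $T^3\times[0,1]$, whose width is at most $2\pi\sqrt{3/2}$ by Gromov's band inequality \cite{Gr}. Therefore
\begin{equation}\label{e:sphere}
S\cong S^2,\qquad\diam\,S\leq8 .
\end{equation}

\begin{claim}\label{c:bounded}
For large $p$, the components $Y_0$ form a bounded family.
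\end{claim}
\begin{proof}
Suppose two orbits in $Y_0$ are at distance at least $L$. Lemma \ref{l:bubble} separates them by a non-empty invariant surface, with uniform bounds. By Lemma \ref{l:orbit}, each component of this surface is invariant for large $p$. It is a sphere by \eqref{e:sphere}. But a diffeomorphism of $S^2$ of odd order has a fixed point, while $G$ acts freely on $Y$.

So any two orbits in $Y_0$ are at distance less than $L$. The orbits have uniformly bounded diameter, and hence so does $Y_0$. Together with bounded geometry, this bounds the volume.
\end{proof}

\begin{claim}\label{c:b1}
Each invariant component $Y_0$ has $b_1(Y_0)>0$.
\end{claim}
\begin{proof}
Suppose $b_1(Y_0)=0$. Let $x,y\in Y_0$ realize the diameter $\ell$, which exceeds $2L$ by \eqref{e:r}. Apply Lemma \ref{l:bubble}, without invariance, to the closed balls of radius $(\ell-L)/2$ about $x$ and $y$. Since $b_1(Y_0)=0$, each component of the resulting surface separates $Y_0$. Some component $S$ meets a path from $x$ to $y$ an odd number of times, and so separates $x$ from $y$.

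Every point $z\notin S$ is separated by $S$ from either $x$ or $y$. Both are at distance at least $(\ell-L)/2$ from $S$, so $d(z,S)\leq(\ell+L)/2$. The same bound then holds for every translate $\gamma S$. If $\gamma S$ is disjoint from $S$, it is separated by $S$ from one of the two points, say $x$, and
\[
\frac{\ell+L}2\geq d(x,\gamma S)\geq d(x,S)+d(S,\gamma S)\geq\frac{\ell-L}2+d(S,\gamma S).
\]
Hence $d(S,\gamma S)\leq L$ for all $\gamma\in G$. By \eqref{e:sphere}, the orbit of a point of $S$ has diameter at most $L+16<2L$ in $Y_0$, and therefore also in $M$. This contradicts \eqref{e:r}.
\end{proof}

By Claim \ref{c:bounded} and Lemma \ref{l:torus}, for large $p$ the actions on the components $Y_0$ are restrictions of finitely many torus actions. By Claim \ref{c:b1} and Lemma \ref{l:S2S1}, each of these extends over $B^3\times S^1$ in such a way that $G$ acts freely. With the metrics \eqref{e:interp}, these caps form a bounded family.

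Attach the caps to $\Omega$ and interpolate the metrics over the uniform collar of $Y$. The resulting closed $G$-manifolds $\overline M$ have bounded geometry. Their orbits have uniformly bounded diameter, since this holds both in $\Omega$ and in the caps. So $s(\overline M)=0$ for large $p$ by Theorem B. The manifolds $M$ and $\overline M$ agree near their fixed sets, and therefore $s(M)=0$. \qed

\section{Proof of Corollaries A and B}\label{s:cors}

\noindent{\bf Proof of Corollary A:}
We fix two model metrics with $R\geq1$, whose ends are unit round cylinders $S^3\times[0,2]$. The first is a rotationally symmetric metric on $B^4$. The second is a $T^2$-invariant metric on the complement in $\CP$ of balls about the three coordinate points. To obtain it, apply the Gromov-Lawson construction \cite{GL80}, which is equivariant \cite{BB}, and then slowly enlarge the necks to radius $1$. We take $\rho_0\leq1$ so small that both models are $\rho_0$-Euclidean.

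Given a null-bordism as in the statement, cap it off with copies of the first model. The result is a closed $\rho$-Euclidean $G$-manifold with $R\geq1$ and symbol $-\sum_i[a_i,b_i]$. This vanishes by Theorem A.

Conversely, suppose $\sum_i[a_i,b_i]=0$ in $\cM_p$. In $\cA_p$ this sum is an integer combination of the left sides of \eqref{e:M2}. Each of these is the boundary of the second model with a free linear $G$-action. A disjoint union of such pieces, suitably oriented, therefore has boundary $\bigsqcup_iS(a_i,b_i)$, up to pairs of spheres related by an orientation-reversing equivariant isometry. Glue the surplus pairs together and add a cylinder for each missing pair. \qed

\medskip
\noindent{\bf Proof of Corollary B:}
An action of $G$ preserving a spin structure lifts uniquely to the spinor bundle, since $p$ is odd. Consider the contributions of an isolated fixed point to the $G$-signature and $G$-spin formulas \cite{AS} at the generator. They define two homomorphisms $\cA_p\to\Q(\cos(2\pi/p))$, whose common kernel has corank at most $p-1$. For $p>23$ this is less than $(p^2-1)/24$. By \eqref{e:rank}, the common kernel contains an element $\xi$ of infinite order in $\cM_p$.

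The group $\Omega_3^{Spin}(BG)$ is finite, so a non-zero multiple of $\xi$ is the fixed point data of a closed spin $G$-manifold. Take $p$ copies of it. By Rokhlin's theorem the signature is now divisible by $16p$, and we make it zero by adding copies of $G\times(\pm K3)$. Spin surgeries on free orbits of $0$-spheres and circles make the manifold connected and simply connected. By Wall's theorem \cite{Wa}, connected sum with enough free orbits of $S^2\times S^2$ turns it into a connected sum $M$ of copies of $S^2\times S^2$.

The characters of the two equivariant indices vanish at the generator by the choice of $\xi$. They vanish at the other non-trivial elements by Galois conjugation, and at the identity because the signature is zero. This proves (1). Since $s(M)$ has infinite order, (2) follows from Theorem A. \qed

\section{Proof of Theorem C}\label{s:C}

We use a $T^2$-manifold whose isotropy circles repeat periodically, as in the Ricci-flat examples of \cite{KRWY}. The principle that a boundary of the orbit space helps to produce psc metrics is due to Wiemeler \cite{Wi}.

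Let $P$ be an octant of the unit $2$-sphere, with center $o$. Then $\CP$ is obtained from $P\times T^2$ by collapsing a circle over each side. The Fubini-Study metric has the form $g_P+q$, where $q$ is a family of flat metrics on $T^2$ parameterized by $P$. The cyclic permutation of homogeneous coordinates acts by a rotation of $P$ about $o$ and by an automorphism $\alpha$ of $T^2$ of order $3$.

Let $\widehat P\to P$ be the $p$-fold cyclic cover branched at $o$. Let $X$ be the corresponding quotient of $\widehat P\times T^2$, a branched cover of $\CP$ along the Clifford torus. The rotation of $P$ lifts to a rotation $\theta$ of $\widehat P$ of order $3p$, and $\Theta=(\theta,\alpha)$ acts on $X$. Put $G=\langle\Theta^3\rangle$ and $H=\langle\Theta^p\rangle$.

\begin{claim}
$X$ has a $\Theta$-invariant psc metric.
\end{claim}
\begin{proof}
Smooth the pullback of $g_P$ near the branch point to get a $\theta$-invariant metric $\hat g$. Then $g_0=\hat g+q$ is a smooth invariant metric on $X$, and its scalar curvature $R_0$ is positive outside the preimage of a small disc. Since the base has dimension $2$, for any function $\nu$ on $\widehat P$ we have
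\begin{equation}\label{e:conf}
R(e^{2\nu}\hat g+q)=e^{-2\nu}(R_0-2\Delta_{\hat g}\nu).
\end{equation}
Choose a non-zero invariant smooth function $f\geq0$, compactly supported in the interior of $\widehat P$, with $R_0+2f>0$. Solve $-\Delta_{\hat g}\nu=f$ with $\nu=0$ on $\partial\widehat P$. Then $\nu$ is invariant and positive in the interior.

Near the boundary, use stereographic coordinates and odd reflection. Along a side $\nu$ is $x$ times a smooth positive function, and at a corner it is $xy$ times such a function. Hence $|\nabla\nu|^2/\nu\leq C/\tau$, where $\tau$ is the distance to $\partial\widehat P$. On $X$, the function $\tau$ is the distance to a finite union of embedded surfaces. Integrating by parts against the radial unit vector field about each surface gives
\begin{equation}\label{e:hardy}
\int_X\frac{\phi^2}{\tau}\leq C\int_X(|\nabla\phi|^2+\phi^2)\qquad\text{for all }\phi\in C^\infty(X).
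\end{equation}

Given $\epsilon>0$, choose a smooth function $\eta$ on $[0,\infty)$ which vanishes near $0$, satisfies $0\leq\eta'\leq1$ and $0\leq t\eta''(t)\leq\epsilon$, and has $\eta'=1$ on $\nu(\mathrm{supp}f)$. This is possible because $\int_0dt/t$ diverges. The invariant metrics $g_\epsilon=e^{2\eta(\nu)}\hat g+q$ are smooth on $X$ and are bi-Lipschitz to $g_0$ with a constant independent of $\epsilon$. By \eqref{e:conf},
\[
R(g_\epsilon)=e^{-2\eta(\nu)}\big(R_0+2f-2\eta''(\nu)|\nabla\nu|^2\big)\geq c-\frac{C\epsilon}{\tau},
\]
where $c,C>0$ do not depend on $\epsilon$. By \eqref{e:hardy}, the conformal Laplacian of $g_\epsilon$ is positive for small $\epsilon$. Its first eigenfunction is invariant and gives the required conformal metric.
\end{proof}

The fixed set of $G$ on $X$ is the central torus. The fixed set of $H$ consists of the three fixed points of $\alpha$ on this torus. For one of the orientations of $X$, each of the three has oriented complex coordinates $(z_1,z_2)$ in which the torus is $\{z_2=0\}$ and $H$ acts by scalar multiplication with cube roots of unity. Choose the generator of $G$ so that it acts with weights $(0,1)$.

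Let $M$ be obtained from $X/H$ by resolving each of the three singular points with a sphere $E_i$ of self-intersection $-3$. Each resolution is an orbifold connected sum with the weighted projective plane $\mathbb{C}P^2(1,1,3)$, taken with reversed orientation. This orbifold is a quotient of the round $S^5$, so it has a $U(2)$-invariant metric of positive curvature. The Gromov-Lawson construction, carried out equivariantly in the orbifold charts, gives a $G$-invariant psc metric on $M$.

Near $E_i$ we have the charts $(z_1^3,z_2/z_1)$ and $(z_2^3,z_1/z_2)$, in which the weights are $(0,1)$ and $(3,-1)$. So $G$ has three isolated fixed points of type $(3,-1)$, and one fixed surface $F$ of normal weight $\pm1$, the proper transform of $T^2/H$. The total transform $F+\frac13\sum_iE_i$ has self-intersection zero, which gives $F\cdot F=-1$. Thus
\[
s(M)=[1,1]-3[1,3].
\]

By the addition formula for the cotangent, $[a,b]\mapsto\cot(\pi a/p)\cot(\pi b/p)$ defines a homomorphism $\cM_p\to\R/\Q$. With $t=\cot(\pi/p)$, it sends $s(M)$ to
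\[
t^2-3t\,\frac{t^3-3t}{3t^2-1}=\frac{8t^2}{3t^2-1}.
\]
This number is irrational, because $\cos(2\pi/p)$ is irrational for $p\geq5$. Since $\R/\Q$ is torsion free, $s(M)$ has infinite order. \qed

\appendix
\section{}

Here we prove Lemma \ref{l:bubble}. The argument is the standard one of \cite{Gr,CL}, except that we use a bounded prescribing function in order to get uniform estimates.

\begin{proof}[Proof of Lemma \ref{l:bubble}]
Choose $r_0\leq1$ smaller than the injectivity radius. On a ball $B=B(x,r_0)$, the vector field $V=\nabla d(x,\cdot)^2/(2r_0)$ has length at most $1$ and equals the outer normal along $\partial B$. Choose a constant $b$ larger than $u^{-1}\mathrm{div}(uV)$ on all such balls.

Mollify $d(\cdot,A_0)$ to a smooth function $t$ with $|t-d(\cdot,A_0)|\leq1$ and $|\nabla t|\leq2$. Since $\int_\R4\,(y^2+\frac14)^{-1}dy=8\pi<L-6$, there is a smooth function $\eta$ which equals $b$ on $(-\infty,3]$, equals $-b$ on $[L-3,\infty)$, and satisfies $4|\eta'|\leq\eta^2+\frac14$. Then $h=\eta(t)$ equals $b$ within distance $1$ of $A_0$, equals $-b$ within distance $1$ of $A_1$, and satisfies
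\begin{equation}\label{e:h}
h^2-2|\nabla h|\geq-\tfrac14 .
\end{equation}

Let $\Omega$ minimize
\[
E(\Omega)=\int_{\partial^*\Omega}u-\int_\Omega hu
\]
among all sets of finite perimeter in $N$. If $B$ is centered on $A_0$, the divergence theorem gives
\[
E(\Omega\cup B)-E(\Omega)\leq\int_{B\setminus\Omega}(\mathrm{div}(uV)-bu),
\]
so $B\subset\Omega$ up to a null set. The same argument for the complement shows that $\Omega$ avoids the balls centered on $A_1$. In these dimensions $\Sigma=\partial\Omega$ is smooth.

In $N\times S^1$ with the warped metric, $\widehat\Sigma=\Sigma\times S^1$ has mean curvature $h$ and is stable under $S^1$-invariant variations. Let $v>0$ be the first eigenfunction of its stability operator, with maximum $1$ on each component. Writing $A$ for the second fundamental form and $n$ for the outer normal, we have
\[
-v^{-1}\Delta_{\widehat\Sigma}v\geq|A|^2+\mathrm{Ric}(n,n)+\partial_nh .
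\]
By the Gauss equation and \eqref{e:h}, the metric in (1) has scalar curvature
\[
R_{\widehat\Sigma}-2v^{-1}\Delta_{\widehat\Sigma}v\geq R_{N\times S^1}+|A|^2+h^2+2\partial_nh\geq\kappa-\tfrac14 .
\]

For (2), choose $t$ invariant. We have $E(\Omega\cup\Omega')+E(\Omega\cap\Omega')\leq E(\Omega)+E(\Omega')$, so the union of the $G$-translates of a minimizer is an invariant minimizer. The normalized eigenfunction $v$ is then invariant as well.

For (3), the constants $r_0$ and $b$ and the $C^k$ bounds for $h$ can be chosen uniformly. So the sets $\Omega$ almost minimize perimeter with uniform constants. Take any sequence of these sets, with base points on their boundaries, and rescale by factors tending to infinity. A subsequence converges to a non-trivial perimeter minimizer in $\R^3$ or $\R^4$, which is a half-space. By $\epsilon$-regularity \cite[Part III]{Mag}, it follows that in every ball of some uniform radius centered on $\Sigma$, the set $\Omega$ is the subgraph of a function with a uniform $C^{1,\alpha}$ bound. Schauder estimates give the higher derivatives, and hence the tubular neighborhood. Finally, $v$ solves a linear elliptic equation whose coefficients and eigenvalue are uniformly bounded. Harnack's inequality and Schauder estimates then bound the derivatives of $\log v$.
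\end{proof}

\end{document}
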